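\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Bounded Outer Billiards on Quadrilaterals\\ Without Parallel Sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{$\spadesuit$ \medskip}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\newcommand{\saw}[1]{(\!(#1)\!)}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Background}

Let $P$ be a bounded convex set in the plane. From a point outside $P$,
draw the supporting ray that has $P$ on its right, and reflect the
point through the place where the ray touches $P$. This defines the
{\it outer billiards map\/}. When $P$ is a polygon, the rule breaks
down on certain rays extending the sides, and we only count the orbits
that avoid these rays. The basic problem, which goes back to Neumann
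[{\bf N\/}] and Moser [{\bf M\/}], is to decide for which $P$ all the
orbits are bounded.

For polygons there is one general sufficient condition, called
{\it quasirationality\/}. (We recall it in \S \ref{strips}.) It comes
from the work of Vivaldi--Shaidenko [{\bf VS\/}], Ko{\l}odziej
[{\bf K\/}], and Gutkin--Sim\'anyi [{\bf GS\/}], and it holds for all
polygons with rational vertices. Genin [{\bf G\/}] and Li [{\bf L\/}]
showed that all orbits are also bounded for trapezoids, quasirational
or not. In the other direction, Schwartz [{\bf S1\/}], [{\bf S2\/}]
proved that a kite has unbounded orbits unless it is affinely
equivalent to a rational one.

Outside the class of polygons, see [{\bf D\/}] (boundedness for smooth
ovals of positive curvature), [{\bf DF\/}] (escaping orbits for the
half-disk), and [{\bf So\/}] (escaping orbits for generic centrally
symmetric $C^1$ ovals). The article [{\bf S4\/}] surveys the subject.

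These results leave open a converse to the boundedness theorem.
{\it If a polygon has no parallel sides and all its orbits are bounded,
must it be quasirational?\/} For kites the answer is yes. In this paper
we show that in general the answer is no.

\subsection{The Main Result}

Let $P_\delta$ be the quadrilateral with vertices
$$(0,0); \hskip 20pt (2,0); \hskip 20pt (1+\delta,1-\delta);
\hskip 20pt (0,1).$$
We get $P_\delta$ from the trapezoid $P_0$ by sliding one vertex down
the slanted side.

\begin{theorem}[Boundedness]
\label{main}
For every $\delta \in (0,10^{-4}]$, all outer billiards orbits relative
to $P_\delta$ are bounded.
\end{theorem}

No two sides of $P_\delta$ are parallel, and we will see that
$P_\delta$ is quasirational only when $\delta$ is rational. Taking
$\delta=10^{-5}\sqrt 2$, for instance, gives the following.

\begin{corollary}
There is a convex polygon which has no parallel sides, is not
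quasirational, and has all orbits bounded. In particular, the trapezoids
and the affinely rational quadrilaterals are not the only quadrilaterals
with all orbits bounded.
\end{corollary}

\noindent
{\bf Remarks:\/} \newline
(i) There is no Diophantine condition on $\delta$, and no exceptional
set of orbits. Thus the family $P_\delta$ behaves in the opposite way
from the family of kites, where every irrational parameter has
unbounded orbits. \newline
(ii) Four sides is the least possible, because every triangle is
affinely rational. We have not tried to optimize the constant
$10^{-4}$. \newline
(iii) Our polygons form a curve in the $2$-dimensional space of affine
classes of quadrilaterals. So, we do not decide whether almost every
polygon has unbounded orbits.

\subsection{Outline of the Paper}

In \S 2 we use the Pinwheel Theorem of [{\bf S3\/}] to replace an orbit
by a path in the square grid. We then reduce Theorem \ref{main} to two
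statements about such paths, Theorems \ref{drift} and \ref{nodrift}.

In \S 3 we write down an integer height function on the squares of the
grid, and show that the paths follow its contour lines except near
certain {\it heavy\/} edges. Our path is a relative of the arithmetic
graph in [{\bf S2\/}]. The use of a height function to study a system
of lattice paths is familiar from Pete's work [{\bf P\/}] on corner
percolation, a model which Hooper [{\bf Ho\/}] connected with polygon
exchange maps.

For most orbits the height function has a positive average slope. We
treat these orbits in \S 4. For the remaining orbits the average slope
is zero, and we need exact information about the sign of the height.
We get this information in \S 5, and in \S 6 we combine it with the
continued fraction expansion of $1-\delta$.

\newpage

\section{Reduction to Lattice Paths}

\subsection{The Four Strips}
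\label{strips}

Let $P$ be a convex polygon with no parallel sides. For each side, let
$v$ be its forward endpoint in the clockwise direction, and let $w$ be
the vertex farthest from the line of that side. Let $\Sigma$ be the open
strip that has this line as one boundary component and has $w$ on its
centerline. Let $V=\pm 2(w-v)$. The sign will not matter. We number the
pairs $(\Sigma_k,V_k)$ cyclically, so that the strips turn
counterclockwise. $P$ is {\it quasirational\/} when the areas of the
parallelograms $\Sigma_k \cap \Sigma_{k+1}$ have rational ratios.

A {\it pinwheel orbit\/} is a sequence $\{z_k\}$, infinite in the
forward or in the backward direction, such that
$$z_k \in \Sigma_k; \hskip 30pt z_k-z_{k-1} \in \Z V_k.$$
We use the following form of Schwartz's Pinwheel Theorem. See
[{\bf S3\/}, Theorem 1.1 and Corollary 1.3], in the arXiv numbering.

\begin{theorem}[Schwartz]
\label{pinwheel}
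Let $P$ be a convex polygon with no parallel sides. If outer billiards
on $P$ has an orbit that is unbounded in the forward (backward)
direction, then $P$ has an unbounded forward (backward) pinwheel orbit.
\end{theorem}

Now we specialize to $P_\delta$. Put
$$\alpha=\frac{1-\delta}{2}; \hskip 30pt s=1-\alpha=\frac{1+\delta}{2}.$$
Outer billiards commutes with the map $(x,y) \to (x/4,y/2)$, which moves
our vertices to $(0,0)$, $(1/2,0)$, $(s/2,\alpha)$, $(0,1/2)$. In these
coordinates,
$$
\begin{array}{ll}
\Sigma_1=\{|x+y/2|<1/2\}; \hskip 30pt & V_1=(1,0); \\
\Sigma_2=\{|\delta x+sy|<s/2\}; & V_2=(s,2\alpha); \\
\Sigma_3=\{0<y<1\}; & V_3=(0,1); \\
\Sigma_4=\{0<x<1\}; & V_4=(1,-1).
\end{array}
$$
The areas of $\Sigma_2 \cap \Sigma_3$ and $\Sigma_3 \cap \Sigma_4$ are
$s/\delta$ and $1$. Hence $P_\delta$ is not quasirational when $\delta$
is irrational. When $\delta$ is rational, Theorem \ref{main} is a case
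of the theorem on quasirational polygons. From now on, $\delta$ is
irrational.

\subsection{An Integer Recurrence}

We write $\{x\}$ for the fractional part of $x$, and $\|x\|$ for the
distance from $x$ to $\Z$.

The quantity $x+y/2$ is constant mod $1/2$ along a pinwheel orbit. Call
its value $e \in [0,1/2)$. If we subtract the points in
$\Sigma_1,\Sigma_2,\Sigma_3,\Sigma_4$ from $(0,0)$, $(0,0)$, $(0,1)$,
$(1,0)$ respectively, we get another pinwheel orbit, with $-e$ in place
of $e$. So, we may assume that
$$e=1/4-d; \hskip 30pt 0 \leq d \leq 1/4.$$
We call $d$ the {\it drift\/} of the orbit.

Choose $\theta \in \R$ so that the orbit lies in
$(e-\theta,2\theta)+\Z^2+\Z V_2$. Define
$$\theta_i=\theta+i\alpha; \hskip 20pt c=\theta+\delta e; \hskip 20pt
g(i)=\lfloor 2\theta_i \rfloor-\lfloor e-\theta_i \rfloor.$$
Let $L(Z)$ be the integer nearest to $(\delta Z-c)/s$. The points of the
orbit in $\Sigma_4$ have the form
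$$z_{4j}=(\{e-\theta_{M_j}\},\ R_j+2\theta_{M_j})$$
for unique integers $M_j$ and $R_j$.

\begin{lemma}
These integers satisfy the recurrence
\begin{equation}
\label{rec}
\begin{aligned}
Z_j&=M_j+\lceil R_j/2 \rceil; \\
M_{j+1}&=L(Z_j)-R_j; \\
R_{j+1}&=M_{j+1}-g(M_{j+1})-Z_j.
\end{aligned}
\end{equation}
Here the first line is the definition of $Z_j$.
\end{lemma}

\startproof
Moving along $V_1$ into $\Sigma_1$ changes the first coordinate of
$z_{4j}$ to $e-\theta_{M_j}-\lceil R_j/2 \rceil$. Moving next along
$V_2$, we reach
$$z_{4j+2}=(e-\theta_M+M-Z_j,\ R_j+2\theta_M); \hskip 30pt M=M_{j+1}.$$
At this point $\delta x+sy=c-\delta Z_j+s(R_j+M)$. Membership in
$\Sigma_2$ therefore gives the second line. The last two moves send
$(x,y)$ to $(\{x\},\{y\}+\lfloor x \rfloor)$, and this gives the third
line.
\endproof

The point $z_{4j-1}$ lies in the open strip $\Sigma_3$. After discarding
a few points at the end where the orbit starts, we therefore have
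\begin{equation}
\label{regular}
2\theta_{M_j} \not\in \Z \quad \mbox{for all } j.
\end{equation}

\subsection{Two Auxiliary Theorems}

We join the points
\begin{equation}
\label{corners}
\ldots,\ (M_0,M_1),\ (M_2,M_1),\ (M_2,M_3),\ (M_4,M_3),\ \ldots
\end{equation}
by segments, which we call {\it moves\/}. The moves are alternately
horizontal and vertical, and some have length zero. The result is an
oriented path $\Gamma$ made of unit edges of the square grid.

\begin{theorem}
\label{drift}
If $d>0$ then $n-m$ is bounded above on the vertices $(m,n)$ of $\Gamma$.
\end{theorem}

\begin{theorem}
\label{nodrift}
If $d=0$ then $n-m$ is bounded above on the vertices $(m,n)$ of $\Gamma$.
\end{theorem}

\noindent
{\bf Proof of Theorem \ref{main}:\/}
Shifting the index $j$ by $1$ reflects $\Gamma$ in the diagonal. So, the
two theorems imply that $|M_{j+1}-M_j|$ is bounded. The points
$z_{4j+1}$ then lie in $\Sigma_1$ and within a bounded distance of
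$\Sigma_2$. Hence they form a bounded set, and so does the whole
pinwheel orbit. Theorem \ref{pinwheel} finishes the proof.
\endproof

Call $\theta$ {\it generic\/} if it is not a rational linear combination
of $1,\delta,d,\delta d$. For generic $\theta$ there are no ties in any
of the roundings we perform. Since the strips are open, we can translate
any finite piece of an orbit by a small multiple of $(-1,2)$. This
changes $\theta$ but not $d$ or the integers in Equation \ref{rec}.
Hence {\it each finite piece of $\Gamma$ also occurs for generic values
arbitrarily close to $\theta$.\/}

In all the lemmas below, we assume that $\theta$ is generic. We will
apply the lemmas only to finite pieces of $\Gamma$, and their constants
will not depend on $\theta$. When we speak of $\Gamma$ {\it reaching\/}
some place, we read $\Gamma$ from its endpoint, whether or not this
agrees with its orientation.

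\newpage

\section{The Height Function}

\subsection{The Flux}

The letters $X$ and $Y$ denote elements of $\Z+1/2$. For $n \in \Z$,
define $\Phi(n)=\lfloor s(n+1/2)-c \rfloor$ and
$$F(X,n)=\Phi(2X-n)+\Phi(2n-X-\tfrac12)+\Phi(2n-X+\tfrac12)+g(n)-3n+1.$$
We call $F$ the {\it flux\/}.

\begin{lemma}
\label{threshold}
For any integer solution of Equation \ref{rec} with $M_{j+1}=n$,
\begin{align*}
M_j<X \quad &\Longleftrightarrow \quad Z_j \leq \Phi(2X-n); \\
M_{j+2}<X \quad &\Longleftrightarrow \quad Z_j \leq \Phi(2X-n)-F(X,n).
\end{align*}
\end{lemma}

\startproof
Since $\delta=2s-1$, the inequality $(\delta Z-c)/s>k-1/2$ says that
$Z<s(2Z-k+1/2)-c$. Thus, for integers $Z$ and $k$,
\begin{equation}
\label{dual}
L(Z) \geq k \quad \Longleftrightarrow \quad Z \leq \Phi(2Z-k).
\end{equation}
Put $X=m+1/2$. We have $M_j \leq m$ exactly when
$R_j \geq 2(Z_j-m)-1$. Since $R_j=L(Z_j)-n$, Equation \ref{dual} gives
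the first statement.

Now put $R=R_{j+1}$. We have $M_{j+2}>m$ exactly when
$L(n+\lceil R/2 \rceil) \geq m+1+R$. By Equation \ref{dual}, this means
$$
\begin{array}{ll}
R \leq 2\Phi(2n-m-1)-2n & \mbox{if $R$ is even;} \\
R \leq 2\Phi(2n-m)-2n-1 & \mbox{if $R$ is odd.}
\end{array}
$$
The increments of $\Phi$ are $0$ or $1$. So, for either parity, the
condition is
$$R \leq \Phi(2n-m-1)+\Phi(2n-m)-2n.$$
Substituting $R=n-g(n)-Z_j$ gives the second statement.
\endproof

\subsection{Definition of the Height}

Let $\saw{x}=\{x\}-1/2$ be the sawtooth function. Put
$$w(i)=\saw{\theta_i-\tfrac14-\delta d}; \hskip 20pt
E(i)=\saw{\theta_i}+\saw{\theta_i+\tfrac12}+\saw{\theta_i-e}.$$
Then $\Phi(i)=s(i+1/2)-c-1/2+w(i)$ and $g(i)=3\theta_i-e-E(i)$.
The three arguments of $\Phi$ in the flux add up to $3n$, so the terms
linear in $n$ and $\theta$ cancel. Writing $\kappa=(1+3\delta)d$, we get
\begin{equation}
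\label{flux}
F(X,n)=\kappa+w(2X-n)+w(2n-X-\tfrac12)+w(2n-X+\tfrac12)-E(n).
\end{equation}

A {\it cell\/} is a unit square of the grid. We name a cell by its
center $(X,Y)$. Let $\sum_X^Y$ denote the sum over the integers between
$X$ and $Y$, with a minus sign when $Y<X$. The {\it height\/} of a cell
is
\begin{equation}
\label{height}
\Psi(X,Y)=\kappa(Y-X)+\sum_{2X-Y}^{2Y-X} w(i)-\sum_X^Y E(i).
\end{equation}
Clearly $\Psi(Y,X)=-\Psi(X,Y)$. By Equation \ref{flux},
\begin{equation}
\label{gradient}
\begin{aligned}
\Psi(X,n+\tfrac12)-\Psi(X,n-\tfrac12)&=F(X,n); \\
\Psi(m-\tfrac12,Y)-\Psi(m+\tfrac12,Y)&=F(Y,m).
\end{aligned}
\end{equation}
In particular, $\Psi$ vanishes on the diagonal and takes integer values.

\subsection{Some Estimates}

\begin{lemma}
\label{size}
$F(X,n) \in \{-1,0,1,2\}$. If $F(X,n)=2$ then the numbers
$$u=s-w(2n-X-\tfrac12)-w(2n-X+\tfrac12); \hskip 30pt v=\{\theta_n\}-e$$
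are positive, and $u+3v<3d-1/2+2\delta$.
\end{lemma}

\startproof
Since $\alpha<1/2$, we have $|w(i)+w(i+1)|<1-\alpha=s$. Hence $u>0$, and
the three $w$ terms in Equation \ref{flux} have a sum of size less than
$1+\delta/2$. Also $d \leq \kappa \leq d+\delta$.

The number $3\{\theta_n\}-e-E(n)$ equals $0$, $1$, or $2$ according as
$\{\theta_n\}$ lies in $(0,e)$, $(e,1/2)$, or $(1/2,1)$. In all cases
$E(n)<3/4+d$, and so $F>-2$. In the first and third cases
$E(n)>-3/4+d$, and so $F<2$. In the second case $v>0$ and
$E(n)=3v-1/2-2d$. Then
$$F<3/2+3d+2\delta-u-3v<3.$$
This gives the remaining claims.
\endproof

Define $\mu(m,n)=\Phi(2m-n+1)-\Phi(2m-n-1)$. Since $1<2s<2$, the only
values of $\mu$ are $1$ and $2$. From the definition of $F$,
\begin{equation}
\label{mixed}
F(m+\tfrac12,n)-F(m-\tfrac12,n)=\mu(m,n)-\mu(n,m).
\end{equation}

\begin{lemma}
\label{double}
If $\mu(m,n)=\mu(n,m)=2$ then $F(m+\frac12,n) \geq 0$ and
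$F(n+\frac12,m) \geq 0$.
\end{lemma}

\startproof
Whenever $\Phi(i+1)=\Phi(i)+1$, we have $w(i+1)=w(i)+\alpha$. Hence
$w(2m-n+1)>2\alpha-1/2$ and $w(2n-m)>\alpha-1/2$. The three $w$ terms in
$F(m+\frac12,n)$ thus add up to more than $3\alpha-3/2=-3\delta/2$.
Since $\kappa-E(n)>-3/4$, the flux exceeds $-1$. The second inequality
follows by symmetry.
\endproof

\subsection{The Contour Lemma}

An edge is {\it heavy\/} if the heights on its two sides differ by $2$.
A vertex is {\it good\/} if it is not an endpoint of a heavy edge. The
{\it level\/} of an edge of $\Gamma$ is the height of the cell on its
right.

\begin{lemma}[Contour]
\label{contour}
Along each edge of $\Gamma$, the left cell is higher than the right
cell. Suppose that two consecutive edges of $\Gamma$ meet at a good
vertex. Then this vertex is one of the points in Equation \ref{corners},
and the two edges have the same level $h$. Of the four cells at the
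vertex, those to the left of $\Gamma$ have height greater than $h$, and
the others have height at most $h$.
\end{lemma}

\startproof
By Lemma \ref{threshold}, a move can increase a coordinate past $X$ only
if the flux there is positive, and can decrease it past $X$ only if the
flux is negative. Equation \ref{gradient} now gives the first statement.
In particular, $\Gamma$ never backtracks.

Let $(m,n)$ be the good vertex. By symmetry, we may assume that $\Gamma$
arrives horizontally, during the move from $M_j$ to $M_{j+2}$, with
$M_{j+1}=n$. If $M_j<m$ then
$$Z_j \leq \Phi(2m-n-1) \leq \Phi(2m-n+1)-F(m+\tfrac12,n),$$
and so $M_{j+2} \leq m$. Likewise, if $M_j>m$ then $M_{j+2} \geq m$.
Hence $M_{j+2}=m$.

The four height differences around $(m,n)$ lie in $\{-1,0,1\}$ and add
up to zero. If just two of them are nonzero, the lemma is clear.
Otherwise all four are nonzero. The left side of Equation \ref{mixed} is
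then even, so both sides vanish. Thus $\mu(m,n)=\mu(n,m)=\mu$, the two
horizontal edges have the same flux $F=\pm 1$, and the two vertical
edges have the same flux $F'=\pm 1$. In other words, $\Psi$ is affine on
the four cells. If $\Gamma$ turns at $(m,n)$, then the cell inside the
turn is the highest or the lowest of the four, and the lemma holds. It
remains to show that $\Gamma$ does turn. That is, $M_{j+3} \neq n$.

Let $J$ be the set of $\mu$ integers in $(\Phi(2n-m-1),\Phi(2n-m+1)]$.
By Lemma \ref{threshold}, we have $Z_{j+1} \in J$, and $M_{j+3}=n$ if
and only if $Z_{j+1}+F' \in J$. This settles the case $\mu=1$.

Suppose $\mu=2$. Then $F=F'=1$ by Lemma \ref{double}, and we must show
that $Z_{j+1}=\max J$. Since $M_j<m=M_{j+2}$, we have
$Z_j=\Phi(2m-n-1)$. Consider the solution of Equation \ref{rec} with the
same $M_{j+1}$ but with $Z_j+1$ in place of $Z_j$. By Lemma
\ref{threshold}, it also has $M_{j+2}=m$. So its next $Z$ value, say
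$Z'$, lies in $J$. Its next $R$ value is $R_{j+1}-1$. Hence
$Z' \leq Z_{j+1}$ and $L(Z')=L(Z_{j+1})-1$. Therefore $Z'<Z_{j+1}$, as
we wanted.
\endproof

\newpage

\section{Proof of Theorem \ref{drift}}

\subsection{Small Drift}

Suppose that $0<d \leq 1/6-\delta$. By Lemma \ref{size} there are no
heavy edges. So, the level is constant along any finite piece of
$\Gamma$. Since $|\Psi(X,Y)| \leq 2|Y-X|$, the first edge of $\Gamma$
gives a bound on this level which is independent of $\theta$. On the
other hand, the averages of the sawtooth function under an irrational
rotation tend uniformly to $0$. By Equation \ref{height},
$$\Psi(X,Y)=\kappa(Y-X)+o(|Y-X|),$$
uniformly in $X$ and $\theta$. Since $\kappa>0$, this bounds $|n-m|$
on $\Gamma$.

For the rest of the chapter, $d>1/6-\delta$. Now the level may change.
We will find levels that $\Gamma$ cannot get past.

\subsection{Slow Coordinates}

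Let $N$ be the denominator of a convergent of $\alpha$, so large that
$\|N\alpha\|<\delta/2$. Let $K=\lceil 1/\delta \rceil$. The {\it band\/}
is the set of cells with $N \leq Y-X \leq N+K$. Put
$\xi(r)=\delta r-2\theta$, so that $\theta_i=(i-\xi(i))/2$. To a cell in
the band we assign the numbers
$$x=\xi(X); \hskip 20pt y=\xi(Y-N); \hskip 20pt
\Psi^*=2\delta(\Psi(X,Y)-\kappa N).$$
Note that $0 \leq y-x \leq 1+\delta$. Let $G(r)=\{r\}(1-\{r\})/2$, and
define
\begin{align*}
H(x,y)={}&2d(y-x)+G(2y-x+\tfrac12)-G(2x-y+\tfrac12) \\
&-2G(y)+2G(x)-G(y+2e)+G(x+2e).
\end{align*}
The function $H$ is $4$-Lipschitz in each variable, and
\begin{equation}
\label{symm}
H(y,x)=-H(x,y); \hskip 30pt H(x,y+1)=H(x,y)+2d.
\end{equation}

\begin{lemma}
\label{slow}
$|\Psi^*-H(x,y)|<100\delta$ for every cell in the band.
\end{lemma}

\startproof
The Denjoy--Koksma inequality [{\bf H\/}, VI.3] says that, for a function
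on the circle with mean zero, any sum over $N$ consecutive points of the
rotation by $\alpha$ is bounded by the total variation. The sawtooth
function has variation $2$, and $\Psi(X,Y)-\Psi(X,Y-N)-\kappa N$ is made
of six such sums. So $\Psi^*$ is within $24\delta$ of
$2\delta\Psi(X,Y-N)$.

By Equation \ref{height}, the number $\Psi(X,Y-N)$ involves four sums
$\sum_A^B \saw{\theta_i-t}$, each with $0 \leq B-A \leq 4/\delta$. The
values of $t$ are $1/4+\delta d$, $0$, $1/2$, and $e$. The even and odd
terms of such a sum sample the two functions
$$\saw{-t-\xi(r)/2}; \hskip 30pt \saw{\tfrac12-t-\xi(r)/2}$$
at spacing $2$. On $[A,B]$, each function is bounded by $1/2$ and has
variation at most $5$. By partial summation, each of the two subsums is
within $3$ of half the corresponding integral. The two functions add up
to $G'(\xi(r)+2t)$. Hence
$$\Big|2\delta\sum_A^B \saw{\theta_i-t}-G(\xi(B)+2t)+G(\xi(A)+2t)\Big|
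\leq 12\delta.$$
Finally, replacing $\kappa$ by $d$ and $1/4+\delta d$ by $1/4$ costs at
most $3\delta$. The total error is at most $(24+48+3)\delta$.
\endproof

\subsection{Locating the Heavy Edges}

\begin{lemma}
\label{gap}
If a cell in the band has a vertex that is not good, then
$|\Psi^*-1/4|>1/15$.
\end{lemma}

\startproof
Consider a horizontal heavy edge, with midpoint $(X,n)$. Let $u,v$ be as
in Lemma \ref{size}, so that $u+3v<1/4-3e+2\delta$. Put
$$x_0=\tfrac12-4e-4v-u; \hskip 30pt y_0=1-2e-2v.$$
Working mod $1$, the definitions of $v$ and $u$ give
$$\xi(n) \equiv y_0; \hskip 30pt s-u \equiv \xi(X)-2\xi(n)-2\delta d.$$
Hence $\xi(X) \equiv x_0+\delta(2d+1/2)$. Also,
$1/2<y_0-x_0<4/5$.

Mod $1$, the six arguments of $G$ in $H(x_0,y_0)$ are
$$2y_0-x_0-\tfrac32=u; \hskip 20pt
2x_0-y_0+\tfrac12=2(\tfrac14-3e-u-3v);$$
$$y_0; \hskip 20pt x_0; \hskip 20pt y_0+2e; \hskip 20pt x_0+2e.$$
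The second of these lies in $[-4\delta,1]$ and the rest lie in $[0,1]$.
So, with an error of at most $4\delta$, we can replace $G(r)$ by
$r(1-r)/2$ at these six numbers. The quadratic terms then cancel, and
what remains is $3y_0-x_0-2=2d+u-2v$. Since $3v<3d-1/2+2\delta$, we get
$$H(x_0,y_0)>1/3-6\delta.$$

Suppose that a cell in the band contains an endpoint of our edge. Since
$\|\delta N\|<\delta$, its coordinates $(x,y)$ are each within $3\delta$
of those of a point of $(x_0,y_0)+\Z^2$. The bounds on $y-x$ and
$y_0-x_0$ force this point to be $(x_0+k,y_0+k)$ for some integer $k$.
By Equation \ref{symm}, we have $H(x,y)>1/3-30\delta$.

A vertical heavy edge is the mirror image of a horizontal one. In this
case the nearby point is $(y_0+k,x_0+k+1)$, where $H$ takes the value
$2d-H(x_0,y_0)$. Hence $H(x,y)<1/6+30\delta$. In both cases, Lemma
\ref{slow} gives $|\Psi^*-1/4|>1/12-130\delta>1/15$.
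\endproof

\subsection{The End of the Proof}

If $n-m$ is unbounded above on $\Gamma$ then, for large $N$, some finite
piece of $\Gamma$ joins the line $n-m=N$ to the line $n-m=N+K$ and stays
between them. Consider the cells to the right of its edges. They all lie
in the band.

At one end $|y-x| \leq \delta$, so $\Psi^*<104\delta<1/4$. At the other
end $|y-x-1| \leq \delta$, so $\Psi^*>2d-104\delta>1/4$. Hence there are
two consecutive edges such that $\Psi^*<1/4$ for one and
$\Psi^* \geq 1/4$ for the other. By the Contour Lemma, their common
vertex is not good. But the heights of two cells with a common vertex
differ by at most $4$, so both values of $\Psi^*$ are within $8\delta$
of $1/4$. This contradicts Lemma \ref{gap}, and proves Theorem
\ref{drift}.

\newpage

\section{Windows}

\subsection{Basic Definitions}

From now on $d=0$. Thus $e=1/4$ and $\kappa=0$, and every vertex is
good.

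We identify a cell $(X,Y)$ having $X<Y$ with the set $W$ of integers
between $X$ and $Y$. We call $W$ a {\it window\/}, of {\it length\/}
$N=Y-X$ and {\it center\/} $(X+Y)/2$. The first sum in Equation
\ref{height} runs over $W-N$, $W$, and $W+N$. Hence
$$\Psi(W)=\sum_{i \in W} f_N(\theta_i),$$
where
$$f_N(r)=\saw{r-\tfrac14+N\alpha}+\saw{r-\tfrac14-N\alpha}
-\saw{r}-\saw{r+\tfrac12}.$$
This is a step function whose upward jumps all lie in $\frac12\Z$.
Away from its jumps it satisfies
\begin{equation}
\label{odd}
f_N(\tfrac12-r)=-f_N(r).
\end{equation}

A {\it positive chain\/} is a finite sequence of windows of positive
height, in which consecutive windows, as cells, share an edge. At each
step the length changes by $1$ and the center changes by $1/2$.

We give each integer $i$ a {\it phase\/} $u_i=\{2\theta_i\}$ and a
{\it color\/} $\lfloor 2\theta_i \rfloor$ mod $2$. The {\it error\/} of
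a vector $v=(q,p) \in \Z^2$ is $\epsilon(v)=2\alpha q-p$. If
$0<u_i+\epsilon(v)<1$, then $i+q$ has phase $u_i+\epsilon(v)$, and its
color differs from that of $i$ exactly when $p$ is odd.

\subsection{Walls}

A {\it wall\/} is a vector $v=(q,p)$ such that $q$ is even and nonzero,
$p$ is odd, and $0<\epsilon(v)<1$. Its {\it length\/} is $|q|/2$ and its
{\it color\/} is $(p+1)/2$ mod $2$. Two walls have different colors
exactly when their second coordinates differ mod $4$.

\begin{lemma}
\label{wall}
Let $v$ be a wall of length $N$. Then $f_N(\theta_i)=0$ unless
$\|2\theta_i\|<\epsilon(v)/2$. Any window of length $N$ and positive
height contains an integer whose color is that of $v$ and whose phase is
less than $\epsilon(v)/2$.
\end{lemma}

\startproof
Put $t=\epsilon(v)/4$ and $r=\theta_i-(p+1)/4$. Since
$q\alpha/2=p/4+t$,
$$f_N(\theta_i)=\big[\saw{r-t}-\saw{r}\big]+
\big[\saw{r+\tfrac12+t}-\saw{r+\tfrac12}\big].$$
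This is $1$ when $\{r\} \in (0,t)$, is $-1$ when
$\{r\} \in (1/2-t,1/2)$, and is $0$ otherwise. The first condition says
that $i$ has the color of $v$ and $u_i<2t$.
\endproof

\subsection{Axes}

Choose two {\it thresholds\/} $\eta_0,\eta_1 \in (0,1/2)$, one for each
color. A {\it mark\/} is an integer whose phase is less than the
threshold for its color. The set of marks is unbounded in both
directions.

\begin{lemma}
\label{axis}
Let $i<j$ be consecutive marks of different colors. If all the windows
in a positive chain have length at most $j-i$, then all their centers
lie strictly on the same side of $(i+j)/2$.
\end{lemma}

\startproof
It suffices to show that $\Psi(W) \leq 0$ when $W$ has center $(i+j)/2$
and length $N \leq j-i$. Such a window lies strictly between $i$ and
$j$, and is invariant under the map $k \to k'=i+j-k$.

Put $\sigma=u_i+u_j$. Since the colors of $i$ and $j$ differ,
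$2\theta_k+2\theta_{k'}$ is $\sigma$ plus an odd integer. By Equation
\ref{odd},
$$2\Psi(W)=\sum_{k \in W}\big[f_N(\theta_k)-f_N(\theta_k-\sigma/2)\big].$$
If the $k$th term is positive, then the interval
$(\theta_k-\sigma/2,\theta_k)$ contains an upward jump of $f_N$. Hence
$u_k<\sigma$. But then $k$ and $k'$ have different colors, and
$u_k+u_{k'}=\sigma<\eta_0+\eta_1$. So one of $k,k'$ is a mark. This is
impossible, because $i$ and $j$ are consecutive marks.
\endproof

\newpage

\section{Proof of Theorem \ref{nodrift}}

\subsection{Three Patterns}

Let $p_k/q_k$ be the convergents of $2\alpha$, with
$q_{k+1}=a_{k+1}q_k+q_{k-1}$. Put
$$v_k=(-1)^k(q_k,p_k); \hskip 30pt \epsilon_k=\epsilon(v_k)>0.$$
Then $v_{k+1}=v_{k-1}-a_{k+1}v_k$, and $\epsilon_k$ decreases to $0$.
We always take $k$ large. The best approximation property says that
\begin{equation}
\label{best}
q \neq 0 \ \mbox{ and } \ \|2\alpha q\|<\epsilon_k
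\quad \Longrightarrow \quad |q| \geq q_{k+1}.
\end{equation}

We say that $v_k$ has {\it type\/} A, B, or C according as $(q_k,p_k)$
is (even, odd), (odd, odd), or (odd, even). Consecutive vectors have
different types. Mod $2$, the sum of two different types is the third
type. We call $k$ {\it blocking\/} if one of the following holds.
\begin{enumerate}
\item $v_k$ has type C and $v_{k+1}$ has type B.
\item $v_k$ has type C and $v_{k+1}$ has type A, and $a_{k+1} \geq 2$.
\item $v_k$ has type A and $v_{k+1}$ has type B, and $a_{k+2} \geq 2$.
\end{enumerate}

\begin{lemma}
\label{persist}
Let $v_k$ have type A and let $v_{k+1}$ have type B. Suppose that a
positive chain starts at a window $W$ of length at most $q_k/2$ and
reaches length $q_{k+1}$. If $i \in W$ has the color of the wall $v_k$
and $u_i<\epsilon_k/2$, then $u_i<\epsilon_{k+1}-\epsilon_k/2$.
\end{lemma}

\startproof
We stop the chain when it first reaches length $q_{k+1}$. Let $\gamma$
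be the color of $v_k$. The wall $v_k+2v_{k+1}$ has the other color, and
has length $q_{k+1}-q_k/2$. We use the thresholds
$$\eta_\gamma=\epsilon_k/2; \hskip 30pt
\eta_{1-\gamma}=\epsilon_k/2+\epsilon_{k+1}.$$
Then $i$ is a mark. By Lemma \ref{wall}, some window $W'$ of the chain
contains a mark of color $1-\gamma$.

We claim that two marks $j<j'$ of color $\gamma$ are never consecutive.
By Equation \ref{best}, we have $j'-j \geq q_{k+1}$. Equality would make
the colors different, because $p_{k+1}$ is odd. So, if $q$ is the first
coordinate of $v_{k+1}$, one of $j+q$ and $j'+q$ lies strictly between
$j$ and $j'$. This integer has color $1-\gamma$ and phase less than
$\epsilon_k/2+\epsilon_{k+1}$. It is a mark, and the claim follows.

Now suppose that $u_i \geq \epsilon_{k+1}-\epsilon_k/2$. Every other
mark $j$ then satisfies $|u_j-u_i|<\epsilon_k$, and hence
$|j-i| \geq q_{k+1}$. Let $i^-<i<i^+$ be the two marks next to $i$. By
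the claim, both have color $1-\gamma$. The center of $W$ lies between
$(i^-+i)/2$ and $(i+i^+)/2$. By Lemma \ref{axis}, so does the center of
$W'$. Since $W'$ has length at most $q_{k+1}$, it contains no mark other
than $i$. This is a contradiction.
\endproof

\begin{lemma}
\label{block}
If $k$ is blocking, then no positive chain starts at length at most
$q_{k-1}/2$ and reaches length $q_{k+1}$.
\end{lemma}

\startproof
Again we stop the chain when it first reaches length $q_{k+1}$. In
Case 1 we use the walls $v_k \pm v_{k+1}$, whose lengths are
$(q_{k+1} \mp q_k)/2$. In Case 2 we use the walls $v_{k+1}$ and
$2v_k-v_{k+1}$, whose lengths are $q_{k+1}/2$ and $q_k+q_{k+1}/2$. In
both cases the two lengths lie in $[q_{k-1}/2,q_{k+1}]$. The two colors
differ, because the two second coordinates are odd and their sum
$\pm 2p_k$ is divisible by $4$.

For each color, take as threshold half the error of the wall of that
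color. By Lemma \ref{wall}, the windows of the chain contain marks of
both colors. Between two such marks there is a pair of consecutive marks
$i<j$ of different colors. Both thresholds are less than $\epsilon_k$,
so $j-i \geq q_{k+1}$. Each point of a window is less than $q_{k+1}/2$
from its center. Hence the chain has centers on both sides of $(i+j)/2$.
This contradicts Lemma \ref{axis}.

In Case 3 the chain contains a window of length $q_k/2$. Lemmas
\ref{wall} and \ref{persist} give an integer of phase less than
$\epsilon_{k+1}-\epsilon_k/2$. But this number is negative, because
$a_{k+2} \geq 2$.
\endproof

\subsection{The Remaining Pattern}

\begin{lemma}
\label{cycle}
Suppose that only finitely many indices are blocking. Then the types
eventually run through the cycle A, B, C. If $k$ is large and $v_k$ has
type A, then the walls $v_k$ and $v_{k+3}$ have the same color, and
$$\epsilon_{k+3}/2=\epsilon_{k+1}-\epsilon_k/2.$$
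\end{lemma}

\startproof
Let $l$ be large. If $v_l$ has type C, then $v_{l+1}$ has type A and
$a_{l+1}=1$. Hence $v_{l-1}$ has type B. In particular, A is never
followed by C, so A is followed by B. If $v_l$ has type B, then
$v_{l-1}$ has type A and $a_{l+1}=1$. Hence $v_{l+1}$ has type C. This
gives the cycle.

When $v_k$ has type A, we have just seen that $a_{k+2}=a_{k+3}=1$. Thus
$v_{k+3}=2v_{k+1}-v_k$, which gives the formula for $\epsilon_{k+3}$.
The second coordinates of $v_k$ and $v_{k+3}$ are odd and add up to $2$
mod $4$. Hence they agree mod $4$.
\endproof

\subsection{The End of the Proof}

Suppose that $n-m$ is unbounded above on $\Gamma$. Take a long initial
piece of $\Gamma$, and a generic $\theta$ for which this piece occurs.
By the Contour Lemma, all its edges have the same level $h$.

Suppose $h \geq 0$. Then the cells to the left of the piece, including
those that meet it only at a vertex, have positive height. They form a
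sequence in which consecutive cells share an edge. This sequence cannot
cross the diagonal, where $\Psi=0$. So it is a positive chain.

If $h<0$, the cells to the right form a chain of negative height. By
Equation \ref{odd}, the substitution $\theta \to 1/2-\theta$, $i \to -i$
turns this into a positive chain. The substitution preserves the lengths
of the windows and the numbers $\|2\theta_i\|$. So, the argument below
applies equally well in this case.

Our chain starts at a length that is bounded independently of the piece,
and it reaches any length we like if the piece is long enough. By Lemma
\ref{block}, only finitely many indices are blocking. Hence Lemma
\ref{cycle} applies.

Fix a large $k$ such that $v_k$ has type A and $\Gamma$ starts with
$n-m<N$, where $N=q_k/2$. From now on, let $(m,n)$ be the vertex just
before the first one whose coordinates differ by $N+1$. Then $n-m=N$,
and at the vertex before $(m,n)$ the difference is $N-1$. Therefore
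$\Gamma$ passes between the two cells
$$W_1=\{m,\ldots,n-1\}; \hskip 30pt W_2=\{m+1,\ldots,n\}.$$
By the Contour Lemma, $m$ and $n$ are terms of the sequence $\{M_j\}$.
We apply Equation \ref{regular} to the original value of $\theta$, and
choose $r \geq 1$ so that
\begin{equation}
\label{away}
\|2\theta_m\|>\epsilon_{k+3r}; \hskip 30pt \|2\theta_n\|>\epsilon_{k+3r}.
\end{equation}
Now we take the piece so long that its chain reaches length $q_{k+3r}$.
We take the generic $\theta$ so close to the original one that Equation
\ref{away} still holds.

By the Contour Lemma, one of $W_1,W_2$ belongs to the chain, and
$\Psi(W_1) \neq \Psi(W_2)$. By Lemma \ref{wall}, the one in the chain
contains an integer $i$ with the color of $v_k$ and with
$u_i<\epsilon_k/2$. Since the two heights differ,
$f_N(\theta_m) \neq f_N(\theta_n)$. By Lemma \ref{wall} again, one of
$\|2\theta_m\|$ and $\|2\theta_n\|$ is less than $\epsilon_k/2$. By
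Equation \ref{best}, at most one integer $l \in [m,n]$ has
$\|2\theta_l\|<\epsilon_k/2$. Hence $i=m$ or $i=n$.

Finally, we apply Lemma \ref{persist} to $i$ with the indices
$k,k+3,\ldots,k+3r-3$ in turn, always starting from the same window.
By Lemma \ref{cycle}, each application supplies the hypothesis for the
next. The conclusion is that $u_i<\epsilon_{k+3r}/2$. This contradicts
Equation \ref{away}. Theorem \ref{nodrift} is proved, and with it
Theorem \ref{main}.

\newpage

\section{References}

\noindent
[{\bf D\/}] R. Douady, {\it Applications du th\'eor\`eme des tores
invariants\/}, Th\`ese de 3\`eme cycle, Universit\'e Paris VII (1982).

\medskip\noindent
[{\bf DF\/}] D. Dolgopyat and B. Fayad, {\it Unbounded orbits for
semicircular outer billiard\/}, Ann. Henri Poincar\'e {\bf 10} (2009),
357--375.

\medskip\noindent
[{\bf G\/}] D. Genin, {\it Research announcement: boundedness of orbits
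for trapezoidal outer billiards\/}, Electron. Res. Announc. Math. Sci.
{\bf 15} (2008), 71--78.

\medskip\noindent
[{\bf GS\/}] E. Gutkin and N. Sim\'anyi, {\it Dual polygonal billiards
and necklace dynamics\/}, Comm. Math. Phys. {\bf 143} (1992), 431--449.

\medskip\noindent
[{\bf H\/}] M. Herman, {\it Sur la conjugaison diff\'erentiable des
diff\'eomorphismes du cercle \`a des rotations\/}, Publ. Math. IH\'ES
{\bf 49} (1979), 5--233.

\medskip\noindent
[{\bf Ho\/}] W. P. Hooper, {\it Renormalization of polygon exchange maps
arising from corner percolation\/}, Invent. Math. {\bf 191} (2013),
255--320.

\medskip\noindent
[{\bf K\/}] R. Ko{\l}odziej, {\it The antibilliard outside a polygon\/},
Bull. Polish Acad. Sci. Math. {\bf 37} (1989), 163--168.

\medskip\noindent
[{\bf L\/}] L. Li, {\it On Moser's boundedness problem of dual
billiards\/}, Ergodic Theory Dynam. Systems {\bf 29} (2009), 613--635.

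\medskip\noindent
[{\bf M\/}] J. Moser, {\it Is the solar system stable?\/}, Math.
Intelligencer {\bf 1} (1978), 65--71.

\medskip\noindent
[{\bf N\/}] B. H. Neumann, {\it Sharing ham and eggs\/}, Iota,
Manchester University (1959).

\medskip\noindent
[{\bf P\/}] G. Pete, {\it Corner percolation on $\Z^2$ and the square
root of 17\/}, Ann. Probab. {\bf 36} (2008), 1711--1747.

\medskip\noindent
[{\bf S1\/}] R. E. Schwartz, {\it Unbounded orbits for outer
billiards I\/}, J. Mod. Dyn. {\bf 1} (2007), 371--424.

\medskip\noindent
[{\bf S2\/}] R. E. Schwartz, {\it Outer Billiards on Kites\/}, Annals of
Mathematics Studies {\bf 171}, Princeton University Press (2009).

\medskip\noindent
[{\bf S3\/}] R. E. Schwartz, {\it Outer billiards and the pinwheel
map\/}, J. Mod. Dyn. {\bf 5} (2011), 255--283; arXiv:1004.3025.

\medskip\noindent
[{\bf S4\/}] R. E. Schwartz, {\it Survey lecture on billiards\/}, Proc.
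Int. Cong. Math. 2022, Vol. 4, EMS Press, 2392--2429.

\medskip\noindent
[{\bf So\/}] A. Sorrentino, {\it Unbounded orbits in $C^1$-generic
centrally symmetric strictly convex outer billiards\/}, arXiv:2610.06418
(2026).

\medskip\noindent
[{\bf VS\/}] F. Vivaldi and A. V. Shaidenko, {\it Global stability of a
class of discontinuous dual billiards\/}, Comm. Math. Phys. {\bf 110}
(1987), 625--640.

\end{document}
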